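\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm, stmaryrd}
\usepackage[T1]{fontenc}
\usepackage{mathptmx}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}
\usepackage[margin=1.1in]{geometry}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{conjecture}[lemma]{Conjecture}

\numberwithin{equation}{section}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\renewcommand{\AA}{\mathbb{A}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\Span}{span}
\newcommand{\cst}[1]{{\llbracket #1 \rrbracket}}
\newcommand{\eulerian}[2]{\genfrac{\langle}{\rangle}{0pt}{}{#1}{#2}}

\begin{document}

\title{Laurent Polynomials and Parabolic Fixed Points}
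\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  A conjecture suggested by Sturmfels predicts that, if a complex Laurent
  polynomial has lowest term $z^{-m}$ and highest term $z^n$, then one of its
  first $m+n$ powers has a nonzero constant term. Assuming this, Erman, Smith,
  and V\'arilly-Alvarado show that the ideal generated by the first $m+n-1$
  constant terms has an Eulerian number as its degree. We prove the conjecture
  whenever $\min(m,n) \leq 2$. In this range, the degree formula holds
  unconditionally and the ideal is radical. The proof translates the problem
  into the dynamics of a rational map. For arbitrary $m$ and $n$, we prove the
  conjecture with $\binom{m+n}{2}+1$ in place of $m+n$. We also establish the
  conjecture and the degree formula for infinite families of sparse Laurent
  polynomials.
\end{abstract}

\maketitle

\section{Motivation and Statement of Theorems}
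\label{s:intro}

\noindent
Let $m$ and $n$ be positive integers and set $N := m+n$. We say that
$f \in \CC[z,z^{-1}]$ has \emph{type $(m,n)$} if its lowest exponent is $-m$ and
its highest exponent is $n$, and we write $\cst{g}$ for the constant term of a
Laurent polynomial $g$. A theorem of Duistermaat and van der Kallen \cite{DvdK}
asserts that, for every $f$ of type $(m,n)$, the number
\[
  \nu(f) := \inf \{ k \geq 1 : \cst{f^k} \neq 0 \}
\]
is finite. How large can it be, and for how many $f$ is it as large as possible?

Replacing $f(z)$ by $\lambda f(\xi z)$ with $\lambda, \xi \in \CC^*$ does not
change $\nu(f)$, so it is enough to consider
\begin{equation}
  \label{e:monic}
  f(z) = z^{-m} + x_{-m+1} \, z^{-m+1} + \dotsb + x_{n-1} \, z^{n-1} + z^n \, .
\end{equation}
The constant terms $\cst{f^k}$ are then elements of
$R := \CC[x_{-m+1}, \dotsc, x_{n-1}]$. The next statement originates in
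\cite[\S2.5]{Sturmfels} and is Conjecture~1 in \cite{ESV}.

\begin{conjecture}
  \label{c:sturmfels}
  We have $\langle \cst{f^1}, \dotsc, \cst{f^{N}} \rangle = R$. Equivalently,
  $\nu(f) \leq N$ for all $f$ of type $(m,n)$.
\end{conjecture}

Set $I_{m,n} := \langle \cst{f^1}, \dotsc, \cst{f^{N-1}} \rangle$. The main
theorem of Erman, Smith, and V\'arilly-Alvarado \cite{ESV} says that, if
Conjecture~\ref{c:sturmfels} is true, then $\dim_\CC R/I_{m,n}$ is the Eulerian
number $\eulerian{N-1}{m-1}$, which counts the permutations of $N-1$ letters
having $m-1$ ascents. Liu \cite{Liu} derives the same expected count from
Bernstein's theorem. Both arguments depend only on the shape of the equations.
They do not decide whether the actual constant terms are general enough for the
count to apply, or whether the solutions are distinct. Apart from the elementary
case $\min(m,n) = 1$, we know of no infinite family of pairs $(m,n)$ for which
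the conjecture has been proved.

Our first theorem removes the hypothesis, and strengthens the conclusion, for
all pairs with $\min(m,n) \leq 2$.

\begin{theorem}
  \label{t:main}
  If $\min(m,n) \leq 2$, then the following hold.
  \begin{enumerate}
  \item[(a)] Conjecture~\ref{c:sturmfels} is true for the pair $(m,n)$.
  \item[(b)] For $1 \leq k \leq N-1$, the ideal
    $\langle \cst{f^1}, \dotsc, \cst{f^k} \rangle$ defines a nonempty smooth
    subscheme of $\AA^{N-1}$ of pure codimension $k$. In particular,
    $\cst{f^1}, \dotsc, \cst{f^{N-1}}$ is a regular sequence.
  \item[(c)] The ideal $I_{m,n}$ is radical and has exactly
    $\eulerian{N-1}{m-1}$ zeros.
  \end{enumerate}
\end{theorem}

\noindent
Thus, exactly $2^{n+1}-n-2$ distinct Laurent polynomials of the form
\eqref{e:monic} with $m = 2$ attain the largest possible value $\nu(f) = n+2$.

When $\min(m,n) \geq 3$, we do not settle Conjecture~\ref{c:sturmfels}. We
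prove instead a weaker bound which is valid for every pair.

\begin{theorem}
  \label{t:bound}
  Every Laurent polynomial $f$ of type $(m,n)$ satisfies
  $\nu(f) \leq \binom{N}{2}+1$. Equivalently, the first $\binom{N}{2}+1$
  constant terms generate the unit ideal in $R$.
\end{theorem}

\noindent
We have not found a polynomial bound for $\nu(f)$ in the literature. The closest
results concern other moment problems. Pakovich \cite[\S7]{Pakovich} bounds the
vanishing of the integrals $\oint f^k \, \dd g$ for a Laurent polynomial $g$,
which excludes the form $\dd z/z$. Batenkov and Binyamini \cite{BB} use linear
differential equations to obtain a quadratic bound for the moments of a
polynomial on an interval.

Lastly, for each $m$, we obtain the conjectured bound and the degree formula for
infinitely many of the sparse families introduced in \cite[\S3]{ESV}. Given a
divisor $d$ of $N$, call \eqref{e:monic} \emph{$d$-sparse} if $x_j = 0$ whenever
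$j \not\equiv -m \pmod d$.

\begin{theorem}
  \label{t:sparse}
  Let $N = rd$ with $\gcd(m,d) = 1$, and suppose that $d$ is divisible by a
  prime power $p^e \geq mr$ with $e \geq 1$. In the coordinate ring of the
  $d$-sparse Laurent polynomials, $\cst{f^1}, \dotsc, \cst{f^N}$ generate the
  unit ideal, and $\cst{f^1}, \dotsc, \cst{f^{N-1}}$ generate a zero-dimensional
  ideal of degree $m^{r-1}$.
\end{theorem}

\noindent
For fixed $m$ and $r$, the divisibility hypothesis excludes only finitely many
$d$. The number $m^{r-1}$ is the generalized Eulerian number
$\eulerian{N-1}{m-1}_{\! d}$, which \cite[\S3]{ESV} obtains for generic
equations.

We prove Theorem~\ref{t:main} in \S\ref{s:dynamics}. When $m = 2$, it turns out
that $\nu(f)$ counts the cycles of attracting petals of the rational map
$z \mapsto -1/\bigl(zf(z)\bigr)$ at the origin. Part (a) then follows from a
theorem of Fatou, and smoothness follows from the contraction principle of
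Thurston, in the form for multiple poles due to Epstein \cite{Epstein}.
Theorem~\ref{t:bound} is proved in \S\ref{s:bound} and Theorem~\ref{t:sparse} in
\S\ref{s:sparse}. The problems that remain open are described in
\S\ref{s:open}.

\section{Dynamical Reinterpretation}
\label{s:dynamics}

\noindent
In \S\ref{s:map}, we attach a rational map to each Laurent polynomial of type
$(2,n)$. In \S\ref{s:transverse}, we use this map to show that the constant
terms vanish transversally, and in \S\ref{s:count} we count the solutions.

\subsection{A Rational Map}
\label{s:map}

Let $f = z^{-2} P(z)$, where $P$ is a polynomial of degree $N = n+2 \geq 3$ with
$P(0) = 1$. Every Laurent polynomial of type $(2,n)$ is a scalar multiple of one
of these. Consider the rational map of degree $N$ given by
\[
  \gamma(z) := -\frac{z}{P(z)} = -\frac{1}{z f(z)} \, .
\]
It fixes $0$ with multiplier $-1$, and $\gamma^{-1}(0) = \{0, \infty\}$. The
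function $s := z/\sqrt{P(z)} = z + O(z^2)$ is a local coordinate at $0$ in which
$f = s^{-2}$. Let $\sigma$ be the local involution $s \mapsto -s$, so that
$f \circ \sigma = f$.

The constant terms measure the difference between $\gamma$ and $\sigma$. The
following lemma is a case of a classical product formula for lattice paths; see
\cite{BF}.

\begin{lemma}
  \label{l:product}
  Near $0$, we have
  $\sigma(z) = \gamma(z) \exp \bigl( \sum_{k \geq 1} \cst{f^k} \, s^{2k}/k \bigr)$.
\end{lemma}

\begin{proof}
  For small $t$, Rouch\'e's theorem shows that $w^2 - tP(w)$ has exactly two
  roots $w_1, w_2$ in the closed unit disc, and both tend to $0$ with $t$. Write
  $w^2 - tP(w) = (w-w_1)(w-w_2) B(w)$, so that
  \[
    1 - t f(w) = (1 - w_1/w)(1 - w_2/w) B(w) \, .
  \]
  The polynomial $B$ has no zeros in the closed unit disc. Averaging logarithms
  over the unit circle therefore gives
  $B(0) = \exp \bigl( - \sum_{k \geq 1} \cst{f^k} \, t^k/k \bigr)$. We also have
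  $w_1 w_2 B(0) = -t$. When $t = s^2 = z^2/P(z)$, the two roots are $z$ and
  $\sigma(z)$. Hence $\sigma(z) = -t/\bigl(zB(0)\bigr) = \gamma(z)/B(0)$.
\end{proof}

Writing $\nu := \nu(f)$, we deduce that, in the coordinate $s$, the map $\gamma$
has the form
\begin{equation}
  \label{e:normal}
  s \longmapsto -s + \frac{\cst{f^\nu}}{\nu} \, s^{2\nu+1} + O(s^{2\nu+2}) \, .
\end{equation}
This already gives a sharper form of Conjecture~\ref{c:sturmfels} for $m = 2$.

\begin{proposition}
  \label{p:fatou}
  If $f$ has type $(2,n)$, then $\nu(f)$ is at most the number of distinct roots
  of $f$ in $\CC^*$. In particular, $\nu(f) \leq n+2$.
\end{proposition}

\begin{proof}
  We use the following theorem of Fatou; see \cite[\S10]{Milnor}. Suppose that a
  rational map of degree at least two has a fixed point with multiplier $-1$, at
  which its second iterate has the form $s + b s^{2\nu+1} + \dotsb$ with
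  $b \neq 0$. Then the $2\nu$ immediate attracting basins of this point form
  $\nu$ disjoint cycles, and each cycle contains a critical point. The orbit of
  such a critical point converges to the fixed point without landing on it.

  By \eqref{e:normal}, the theorem applies to $\gamma$ with
  $b = -2\cst{f^\nu}/\nu$. The roots of $P$ map to $\infty$, and $\infty$ maps
  to $0$. Hence, $\gamma$ has at least $\nu$ distinct critical points in
  $\CC^* \setminus P^{-1}(0)$. Each is a zero of the rational function
  $z\gamma'/\gamma = 1 - zP'/P$. This function is finite at $\infty$ and has a
  simple pole at each root of $P$, so its degree is the number of distinct roots
  of $P$.
\end{proof}

\subsection{Quadratic Differentials}
\label{s:transverse}

We recall some standard facts; see \cite[\S2]{Epstein}. A meromorphic quadratic
differential $q = \varphi(z) \, \dd z^2$ on $\PP^1$ has an associated area form
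$|q|$, which is integrable near a point if and only if $q$ has at worst a simple
pole there. A nonzero $q$ has at least four poles, counted with multiplicity.
The push-forward is the meromorphic quadratic differential
$\gamma_* q := \sum_\psi \psi^* q$, where $\psi$ runs over the local inverse
branches of $\gamma$. Setting $\gamma_* |q| := \sum_\psi |\psi^* q|$, we have
\[
  |\gamma_* q| \leq \gamma_* |q| \qquad \text{and} \qquad
  \int_K \gamma_* |q| = \int_{\gamma^{-1}(K)} |q| \, .
\]
In particular, a preimage at which $q$ has at worst a simple pole contributes at
worst a simple pole to $\gamma_* q$.

The partial derivative of $\cst{f^i}$ with respect to the coefficient of $z^j$
in $f$ is $i \, \cst{z^j f^{i-1}}$, so the next result computes the rank of a
Jacobian matrix. Its proof converts a linear relation among the rows into an
invariant quadratic differential. Steps 3 and 4 specialize Epstein's balance and
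contraction principles \cite[\S4]{Epstein} to our situation.

\begin{proposition}
  \label{p:transverse}
  Let $f = z^{-2}P(z)$ be as in \S\ref{s:map}, and suppose that
  $\cst{f^1} = \dotsb = \cst{f^k} = 0$. Then the matrix with entries
  $\cst{z^j f^{i-1}}$, for $1 \leq i \leq k$ and $-2 \leq j \leq n$, has rank
  $k$. The rank is still $k$ after the columns $j = -2$ and $j = n$ are deleted.
\end{proposition}

\begin{proof}
  The coefficient vectors of $f$ and $zf'$ lie in the kernel of the matrix,
  because $\cst{f \cdot f^{i-1}} = 0$ and $\cst{zf' \cdot f^{i-1}} = 0$. Their
  projections to the two extreme coordinates are linearly independent, so the
  two extreme columns are combinations of the others. Thus, the second assertion
  follows from the first.

  Suppose that the rank is less than $k$. Then there is a nonzero polynomial $Q$
  of degree at most $k-1$ such that $\cst{z^j Q(f)} = 0$ for $-2 \leq j \leq n$.
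  In other words,
  \[
    Q(f) = Q_- + Q_+ \qquad \text{with} \qquad
    Q_- \in z^{-n-1} \CC[z^{-1}] \, , \quad Q_+ \in z^3 \CC[z] \, .
  \]
  The polynomial $Q$ is not constant, so $Q(f)$ has a pole at $0$ and
  $Q_- \neq 0$. Define
  \[
    q := f \, Q_- \, \frac{\dd z}{z} \, \frac{\dd \gamma}{\gamma}
    = - Q_- \cdot (zf)' \, \Bigl( \frac{\dd z}{z} \Bigr)^{\! 2} \, .
  \]
  The exponents of $(zf)'$ lie between $-2$ and $n$, so $Q_- \cdot (zf)'$ is a
  nonzero element of $z^{-1}\CC[z^{-1}]$, with a pole of order at most $2k$.
  Hence, $q$ is holomorphic on $\CC^*$, has at worst a simple pole at $\infty$,
  and has a pole of order between $3$ and $2k+2$ at $0$.

  \smallskip
  \emph{Step 1. The differential $\gamma^* q - q$ has at worst a simple pole at
    $0$.} The germ
  \[
    q_0 := f \, Q(f) \, \frac{\dd z}{z} \, \frac{\dd \sigma}{\sigma}
  \]
  satisfies $\sigma^* q_0 = q_0$, because $\sigma$ preserves $f$ and
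  interchanges the two logarithmic forms. We have $f Q_+ = O(z)$ and
  $fQ(f) = O(z^{-2k})$, while Lemma~\ref{l:product} gives
  $\dd\gamma/\gamma - \dd\sigma/\sigma = O(z^{2k+2}) \, \dd z/z$. Therefore
  $q - q_0 = O(z) (\dd z/z)^2$, which has at worst a simple pole.

  Lemma~\ref{l:product} also shows that $\gamma = \sigma \circ \eta$ with
  $\eta(z) = z + O(z^{2k+3})$. Since $q_0 = O(z^{-2k}) (\dd z/z)^2$, we obtain
  \[
    \gamma^* q_0 - q_0 = \eta^* q_0 - q_0 = O(z^2) (\dd z/z)^2 \, .
  \]
  The claim follows, as $\gamma$ is locally invertible at $0$. If $\psi_0$
  denotes the inverse branch of $\gamma$ fixing $0$, then $\psi_0^* q - q$ also
  has at worst a simple pole at $0$.

  \smallskip
  \emph{Step 2. We have $\gamma_* q = q$.} On
  $\gamma^{-1}(\CC^*) = \CC^* \setminus P^{-1}(0)$, we can write
  $q = \omega \, \dd \gamma$, where $\omega := f Q_- \, \dd z/(z\gamma)$ is a
  holomorphic $1$-form. In the coordinate $w$ on the target, we then have
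  $\gamma_* q = (\gamma_* \omega) \, \dd w$. The trace of a holomorphic $1$-form
  under a finite map is holomorphic, so $\gamma_* q$ is holomorphic on $\CC^*$.

  The preimages of $\infty$ are the roots of $P$, where $q$ is holomorphic, so
  $\gamma_* q$ has at worst a simple pole at $\infty$. The only preimage of $0$
  other than $0$ is $\infty$, so $\gamma_* q - \psi_0^* q$ has at worst a simple
  pole at $0$. By Step 1, the differential $\gamma_* q - q$ has at most two poles
  counted with multiplicity. It is therefore zero.

  \smallskip
  \emph{Step 3. We have $\gamma_* |q| = |\gamma_* q|$ almost everywhere.} For
  small $\varepsilon > 0$, let $D_\varepsilon$ be the disc $|s| < \varepsilon$
  around $0$, and set $K_\varepsilon := \PP^1 \setminus \gamma(D_\varepsilon)$.
  Since $\nu(f) \geq k+1$, equation \eqref{e:normal} shows that the symmetric
  difference of $D_\varepsilon$ and $\gamma(D_\varepsilon)$ lies in an annulus
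  $\bigl| |s| - \varepsilon \bigr| \leq C \varepsilon^{2k+3}$, with $C$
  independent of $\varepsilon$. This annulus has area $O(\varepsilon^{2k+4})$,
  and the density of $|q|$ on it is $O(\varepsilon^{-2k-2})$. Using Step 2 and
  the inclusion
  $\gamma^{-1}(K_\varepsilon) \subseteq \PP^1 \setminus D_\varepsilon$, we get
  \[
    0 \leq \int_{K_\varepsilon} \bigl( \gamma_* |q| - |\gamma_* q| \bigr)
    \leq \int_{\PP^1 \setminus D_\varepsilon} |q| - \int_{K_\varepsilon} |q|
    = O(\varepsilon^2) \, .
  \]
  All of these integrals are finite. The integrand on the left is nonnegative,
  and the sets $K_\varepsilon$ exhaust $\PP^1 \setminus \{0\}$ as
  $\varepsilon \to 0$, so the integrand vanishes.

  \smallskip
  \emph{Step 4. The contradiction.} Choose a disc of regular values of $\gamma$
  inside the domain of $\psi_0$, and let $\psi_0, \dotsc, \psi_{N-1}$ be the
  inverse branches on it. By Step 3, equality holds in the triangle inequality
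  for $\sum_i \psi_i^* q$. Hence, each nonzero meromorphic function
  $\psi_i^* q / \psi_0^* q$ takes only nonnegative real values, and so is a
  positive constant. As $N > 1$, it follows that
  $q = \gamma_* q = \lambda \, \psi_0^* q$ for a constant $\lambda > 1$. By
  analytic continuation, this identity holds near $0$. Then
  $\psi_0^* q - q = (\lambda^{-1} - 1) \, q$ has a pole of order at least three
  at $0$, contrary to Step 1.
\end{proof}

The kernel found at the start of this proof bounds the rank by $N-1$. Taking
$k = N$ therefore gives a second proof that $\nu(f) \leq N$.

\subsection{Counting Solutions}
\label{s:count}

We now vary $P = 1 + a_1 z + \dotsb + a_N z^N$. Grade
$S := \CC[a_1, \dotsc, a_N]$ by $\deg(a_j) = j$, and let $\CC^*$ act on $\AA^N$
with these weights. For $f = z^{-m}P(z)$, the polynomial
$\cst{f^k} = [z^{mk}] P^k$ is homogeneous of degree $mk$. The hyperplane
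$a_N = 1$ is the space of Laurent polynomials \eqref{e:monic}.

\begin{proof}[Proof of Theorem~\ref{t:main}]
  The substitution $z \mapsto z^{-1}$ interchanges $m$ and $n$, and
  $\eulerian{N-1}{m-1} = \eulerian{N-1}{n-1}$. We may thus assume that
  $m \leq 2$. If $m = 1$, then $\cst{f^k} - k a_k$ lies in
  $\langle a_1, \dotsc, a_{k-1} \rangle$ for $k \leq N$. Hence
  $\langle \cst{f^1}, \dotsc, \cst{f^k} \rangle = \langle a_1, \dotsc, a_k \rangle$,
  and all three assertions follow.

  Let $m = 2$. Proposition~\ref{p:fatou} and the Nullstellensatz give (a).
  Proposition~\ref{p:transverse} and the Jacobian criterion show that the
  schemes in (b) are smooth of codimension $k$ at each of their points. In
  particular, $I_{2,n}$ is radical and has finitely many zeros. It remains to
  show that the number of zeros is $\eulerian{N-1}{1} = 2^{N-1} - N$. This number
  is positive, so the schemes in (b) will then be nonempty.

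  Let $Z \subset \AA^N$ be the subscheme defined by
  $\cst{f^1}, \dotsc, \cst{f^{N-1}}$. By Proposition~\ref{p:transverse}, it is
  smooth of dimension one wherever $a_N \neq 0$. Consider a point of $Z$ with
  $a_N = 0$. Proposition~\ref{p:fatou} rules out $3 \leq \deg P \leq N-1$, and
  the equation $\cst{f^1} = a_2 = 0$ rules out $\deg P = 2$. So the point lies on
  the line $L := \{ a_2 = \dotsb = a_N = 0 \}$, which is indeed contained in $Z$.
  Along $L$, we have
  \[
    \frac{\partial \cst{f^k}}{\partial a_j} = k \, [z^{2k-j}] (1 + a_1 z)^{k-1} =
    \begin{cases}
      0 & \text{if $j \leq k$,} \\
      k \, a_1^{k-1} & \text{if $j = k+1$.}
    \end{cases}
  \]
  Thus, the Jacobian matrix also has rank $N-1$ on $L \setminus \{0\}$. It
  follows that $Z$ is a complete intersection curve that is smooth away from the
  origin. Being Cohen--Macaulay and generically reduced, it is reduced. The
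  Hilbert series $H$ of its coordinate ring satisfies
  \begin{equation}
    \label{e:hilbert}
    \lim_{T \to 1} \, (1-T) H(T)
    = \lim_{T \to 1} \, (1-T)
    \frac{\prod_{k=1}^{N-1} (1 - T^{2k})}{\prod_{j=1}^{N} (1 - T^j)}
    = \frac{2^{N-1}}{N} \, .
  \end{equation}

  The components of $Z$ are closures of $\CC^*$-orbits and meet only at the
  origin. Hence, in large degrees, the Hilbert function of $Z$ is the sum of
  those of its components. If an orbit has a stabilizer of order $\kappa$, then
  the Hilbert function of its closure is eventually $1$ at multiples of $\kappa$
  and $0$ elsewhere. Such an orbit contributes $1/\kappa$ to \eqref{e:hilbert}.
  The line $L$ contributes $1$, and every other component meets the hyperplane
  $a_N = 1$ in exactly $N/\kappa$ points. Therefore, $I_{2,n}$ has
  $N (2^{N-1}/N - 1) = 2^{N-1} - N$ zeros.
\end{proof}

For example, the eleven zeros of $I_{2,3}$ are $z^{-2} + z^3$ and the five
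rescalings to the form \eqref{e:monic} of each of the two Laurent polynomials
\[
  z^{-2} + z^{-1} + c z - c z^2 + \tfrac{1}{2} c (1-c) z^3 \, ,
  \qquad 3c^2 + 4c - 1 = 0 \, .
\]

\section{A Quadratic Bound}
\label{s:bound}

\noindent
Let $f$ have arbitrary type $(m,n)$. We place the exponential generating function
of its constant terms in a linear differential system of rank $N$, and bound its
order of vanishing by the degree of a determinant. The second step is the
classical argument behind Shidlovskii's lemma \cite{Shidlovskii}; compare also
\cite{BB}. The bound is explicit because the system has a very simple form.

Set $\vartheta := z \, \dd/\dd z$ and $\theta := t \, \dd/\dd t$. For a Laurent
polynomial $g$, define
\[
  \Lambda(g) := \sum_{k \geq 0} \cst{g f^k} \, \frac{t^k}{k!} \, ,
\]
and extend $\Lambda$ linearly over $\CC[t]$. Let
$W := \Span \{ z^j : -m \leq j < n \}$, a vector space of dimension $N$.

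\begin{lemma}
  \label{l:system}
  There are linear maps $U, V \colon W \to W$ such that
  $\theta \Lambda(g) = \Lambda(t \, Ug + Vg)$ for all $g \in W$. Moreover,
  $V(1) = 0$ and all eigenvalues of $V$ are real and nonpositive.
\end{lemma}

\begin{proof}
  The lowest and highest coefficients of $\vartheta f$ are $-m$ and $n$ times
  those of $f$. Divide $z^j f$ by $\vartheta f$, starting with the highest term
  if $0 \leq j < n$ and with the lowest term if $-m \leq j < 0$. This gives
  $z^j f = u_j \, \vartheta f + w_j$, where $w_j \in W$ and
  \[
    u_j \in
    \begin{cases}
      \phantom{-} z^j/n + \Span \{ z^i : 0 \leq i < j \} & \text{if $j \geq 0$,} \\
      - z^j/m + \Span \{ z^i : j < i < 0 \} & \text{if $j < 0$.}
    \end{cases}
  \]
  Set $U(z^j) := w_j$ and $V(z^j) := -\vartheta u_j$. The image of $\vartheta$
  has zero constant term, so
  $\Lambda(\vartheta u) + t \Lambda(u \, \vartheta f) = 0$ for every Laurent
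  polynomial $u$. Hence
  \[
    \theta \Lambda(z^j) = t \Lambda(z^j f)
    = t \Lambda(w_j) - \Lambda(\vartheta u_j) \, .
  \]
  The map $V$ preserves the span of the $z^j$ with $j \geq 0$ and the span of
  those with $j < 0$. It is triangular on each, with diagonal entries $-j/n$ and
  $j/m$ respectively. Finally, $V(1) = -\vartheta(1/n) = 0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:bound}]
  Set $\nu := \nu(f)$, which is finite by \cite{DvdK}. The operator
  $\nabla := \theta + tU + V$ on $W[t]$ satisfies
  $\theta \circ \Lambda = \Lambda \circ \nabla$. Let $g_0 := U(1)$ and
  $g_k := \nabla^k g_0$, so $g_k$ has degree at most $k$ in $t$. Since
  $V(1) = 0$, the series $\Lambda(g_0)$ is the derivative of $\Lambda(1)$ and has
  order exactly $\nu - 1$. Hence, $t^{\nu-1}$ divides
  $\Lambda(g_k) = \theta^k \Lambda(g_0)$ for all $k$.

  Let $\rho \leq N$ be the largest integer such that $g_0, \dotsc, g_{\rho-1}$
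  are linearly independent over $\CC(t)$. Their $\CC(t)$-span is stable under
  $\nabla$, and so is its intersection $M$ with $W[t]$. The quotient $W[t]/M$ is
  torsion-free, so $M$ is a free direct summand of $W[t]$. Choose a
  $\CC[t]$-basis $h_1, \dotsc, h_\rho$ of $M$, and write
  \[
    \nabla h_i = \sum\nolimits_j A_{ij} \, h_j \, , \qquad
    g_{i-1} = \sum\nolimits_j C_{ij} \, h_j \qquad (1 \leq i \leq \rho) \, ,
  \]
  where $A$ and $C$ are matrices over $\CC[t]$. The vectors $h_i(0) \in W$ are
  linearly independent and satisfy $V h_i(0) = \sum_j A_{ij}(0) \, h_j(0)$. Thus,
  every eigenvalue of $A(0)$ is an eigenvalue of $V$.

  The column vector $Y$ with entries $\Lambda(h_i)$ satisfies $\theta Y = AY$,
  and it is nonzero because $\Lambda(g_0) \neq 0$. If $t^\ell Y_\ell$ is its
  lowest nonzero term, then $A(0) Y_\ell = \ell \, Y_\ell$.
  Lemma~\ref{l:system} forces $\ell = 0$, so $Y(0) \neq 0$. The entries of $CY$
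  are the series $\Lambda(g_k)$ with $k < \rho$. Multiplying by the adjugate of
  $C$, we find that $t^{\nu-1}$ divides $\det(C) \, Y$, and hence divides
  $\det(C)$.

  On the other hand, we have
  $g_0 \wedge \dotsb \wedge g_{\rho-1} = \det(C) \, h_1 \wedge \dotsb \wedge h_\rho$.
  The left side is nonzero and has degree at most
  $0 + 1 + \dotsb + (\rho - 1)$ in $t$. Therefore,
  $\nu - 1 \leq \deg \det(C) \leq \binom{\rho}{2} \leq \binom{N}{2}$.
\end{proof}

\section{Sparse Laurent Polynomials}
\label{s:sparse}

\noindent
Assume the hypotheses of Theorem~\ref{t:sparse}. Write
$P(y) := 1 + a_1 y + \dotsb + a_r y^r$ and $f := z^{-m} P(z^d)$, so that the
$d$-sparse Laurent polynomials are given by $a_r = 1$. Since $\gcd(m,d) = 1$, the
constant term $\cst{f^i}$ vanishes identically unless $d$ divides $i$, and
\[
  \cst{f^{dk}} = [y^{mk}] P^{dk} \, .
\]
We replace these polynomials by generators that simplify modulo $p$. Let
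$\mathcal{O} := \ZZ_{(p)}[a_1, \dotsc, a_r]$, graded by $\deg(a_j) = j$, and
define polynomials $b_k$, homogeneous of degree $mk$, by
\begin{equation}
  \label{e:bk}
  1 + \sum_{k \geq 1} b_k \, s^{mk}
  := \exp \Bigl( \, \sum_{k \geq 1} \frac{m}{dk} \, \cst{f^{dk}} \, s^{mk} \Bigr) \, .
\end{equation}
Over $\CC$, we have
$\langle b_1, \dotsc, b_k \rangle = \langle \cst{f^d}, \cst{f^{2d}}, \dotsc, \cst{f^{kd}} \rangle$
for every $k$.

\begin{lemma}
  \label{l:padic}
  Each $b_k$ lies in $\mathcal{O}$. For $k \leq r$, it is congruent modulo $p$ to
  the coefficient of $s^{mk}$ in $\prod_{\zeta^m = 1} P(\zeta s)$.
\end{lemma}

\begin{proof}
  As $p$ does not divide $m$, the exponent $\alpha := d/(mp^e)$ lies in
  $\ZZ_{(p)}$. Hence, $P^\alpha$ has coefficients in $\mathcal{O}$, and
  $P^{d/m} = (P^\alpha)^{p^e}$ is congruent to $1$ modulo
  $\langle p, y^{p^e} \rangle$. The power series $\phi(s)$ determined by
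  $\phi = s \, P(\phi)^{d/m}$ therefore has coefficients in $\mathcal{O}$ and
  satisfies
  \begin{equation}
    \label{e:phi}
    \phi(s) \equiv s \mod \langle p, s^{p^e+1} \rangle \, .
  \end{equation}
  Lagrange inversion gives
  \[
    [s^j] \log P\bigl(\phi(s)\bigr)
    = \frac{1}{j} \, [y^{j-1}] \, \frac{P'}{P} \, P^{dj/m}
    = \frac{m}{dj} \, [y^j] P^{dj/m} \, ,
  \]
  which equals $\cst{f^{dk}}/(dk)$ when $j = mk$. Summing over the $m$-th roots
  of unity, we see that the series \eqref{e:bk} is
  $\prod_{\zeta^m = 1} P\bigl(\phi(\zeta s)\bigr)$.

  For any power series $F$, the coefficient of $s^{mk}$ in
  $\prod_{\zeta^m = 1} F(\zeta s)$ is a universal polynomial, with integer
  coefficients, in the coefficients of $1, s, \dotsc, s^{mk}$ in $F$. This proves
  that $b_k \in \mathcal{O}$. The congruence follows from \eqref{e:phi}, because
  $mk \leq mr \leq p^e$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:sparse}]
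  At a point with coordinates in $\overline{\FF}_p$, factor
  $P = \prod_{j=1}^r (1 - \xi_j y)$. Then
  \[
    \prod_{\zeta^m = 1} P(\zeta s) = \prod_{j=1}^r (1 - \xi_j^m s^m) \, .
  \]
  By Lemma~\ref{l:padic}, the values of $b_1, \dotsc, b_r$ are, up to sign, the
  elementary symmetric functions of $\xi_1^m, \dotsc, \xi_r^m$. In particular,
  $b_r = \pm a_r^m$. Hence, each of the two sequences
  \[
    b_1, \dotsc, b_{r-1}, b_r \qquad \text{and} \qquad b_1, \dotsc, b_{r-1}, a_r
  \]
  has the origin as its only common zero over $\overline{\FF}_p$. The graded
  pieces of the quotient of $\mathcal{O}$ by either sequence are finitely
  generated $\ZZ_{(p)}$-modules. In large degrees, they vanish modulo $p$, so
  they vanish by Nakayama's lemma. Thus, both sequences are homogeneous systems
  of parameters in $\CC[a_1, \dotsc, a_r]$.

  The first sequence has no zero with $a_r = 1$, which proves the assertion about
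  the unit ideal. The second is a regular sequence, so
  $\CC[a_1, \dotsc, a_r]/\langle b_1, \dotsc, b_{r-1} \rangle$ is a free
  $\CC[a_r]$-module. Comparing Hilbert series shows that its rank is
  \[
    \frac{m \cdot 2m \dotsm (r-1)m \cdot r}{1 \cdot 2 \dotsm r} = m^{r-1} \, .
  \]
  This rank is the length of the fibre over $a_r = 1$.
\end{proof}

The hypotheses imply that $m < d$. In that range, the recurrence defining the
generalized Eulerian numbers in \cite[\S3]{ESV} reduces to
$\eulerian{k}{m-1}_{\! d} = m \eulerian{k-d}{m-1}_{\! d}$, with
$\eulerian{d-1}{m-1}_{\! d} = 1$. Hence
$\eulerian{N-1}{m-1}_{\! d} = m^{r-1}$, as claimed in \S\ref{s:intro}.

\section{Further Questions}
\label{s:open}

\subsection{Three or more branches}

Conjecture~\ref{c:sturmfels} remains open in general when $\min(m,n) \geq 3$.
For any $m$, the proof of Lemma~\ref{l:product} expresses the product of the $m$
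small solutions of $f(z) = 1/t$ in terms of the constant terms. When $m = 2$ and
many constant terms vanish, this relation makes one solution a rational function
of the other, up to a small error. For $m \geq 3$, it no longer yields a self-map
of $\PP^1$, and the arguments of \S\ref{s:dynamics} do not apply. Two
intermediate problems suggest themselves.
\begin{itemize}
\item Can the quadratic bound in Theorem~\ref{t:bound} be replaced by a linear
  one, even for $m = 3$?
\item Does the rank statement in Proposition~\ref{p:transverse} hold for every
  type $(m,n)$? This would imply Conjecture~\ref{c:sturmfels}, and would show
  that $I_{m,n}$ is always radical.
\end{itemize}

\subsection{Combinatorics}

Both \cite{ESV} and \cite{Liu} ask for a bijective explanation of the Eulerian
numbers in this setting. For $m = 2$, Theorem~\ref{t:main} shows that the zeros
of $I_{2,n}$ form a set of the right size. The proof of
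Proposition~\ref{p:fatou} gives each of them additional structure: the $N$ zeros
of $1 - zP'/P$ are distinct, and exactly one lies in each cycle of immediate
basins of $\gamma$. Can a permutation with one ascent be read off from the
positions of these critical points?

\end{document}
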